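\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}\newcommand{\OO}{\mathbb O}
\newcommand{\BB}{\mathbb B}\newcommand{\SSS}{\mathbb S}
\newcommand{\N}{\mathscr N}\newcommand{\G}{\mathscr G}
\newcommand{\Res}{\mathscr R}\newcommand{\LL}{\mathscr L}
\newcommand{\OK}{\mathscr O_K}\newcommand{\C}{\mathscr C}
\newcommand{\aaa}{\mathfrak a}\newcommand{\ccc}{\mathfrak c}
\newcommand{\qqq}{\mathfrak q}\newcommand{\gggg}{\mathfrak g}
\newcommand{\mmm}{\mathfrak m}\newcommand{\nnn}{\mathfrak n}
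\newcommand{\ga}{\gamma}\newcommand{\Ga}{\Gamma}
\newcommand{\wM}{\widetilde M}\newcommand{\bs}{\backslash}
\newcommand{\bigO}{\operatorname{O}}\newcommand{\smallo}{\operatorname{o}}
\newcommand{\Vol}{\operatorname{Vol}}\newcommand{\card}{\operatorname{Card}}
\newcommand{\id}{\operatorname{id}}\newcommand{\Nr}{\operatorname{\mathtt N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1. }}

\title{Lower order terms and a power saving\\
for common perpendiculars of divergent geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the common perpendiculars of length at most $s$ between two divergent geodesics in any finite volume negatively curved locally symmetric orbifold, with lower order terms and an explicit power saving. In real hyperbolic orbifolds, the error exponent is the one of Lax and Phillips for orbit points. We show that square root cancellation can fail in every dimension at least $6$. As an application, we obtain an explicit main term and the error term $\bigO(X^{3/4}\ln^2X)$ in the binary additive divisor problem, for every imaginary quadratic field and every fixed shift.
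\end{abstract}

\section{Introduction}

Let $\wM$ be the hyperbolic space of dimension $n\ge2$ over $\KK=\RR,\CC,\HH,\OO$ (with $n=2$ if $\KK=\OO$), normalised to have maximal sectional curvature $-1$. Let $\Ga$ be a nonuniform lattice in its isometry group and let $M=\Ga\bs\wM$. Throughout the paper,
\[
m=\dim_\RR\wM,\qquad q=\dim_\RR\KK-1,\qquad p=m-1-q,\qquad \delta=2\rho=p+2q\,.
\]
A geodesic line $L$ of $\wM$ whose two endpoints are parabolic fixed points of $\Ga$ has a finite stabiliser $\Ga_L$, and its image in $M$ is a {\em divergent geodesic}. We fix two such lines $L^\pm$, with images $D^\pm$. The number of common perpendiculars from $D^-$ to $D^+$ of length at most $s$, counted with their orbifold multiplicities, is
\[
\N_{D^-,D^+}(s)=\frac{\card\{\ga\in\Ga:0<d(L^-,\ga L^+)\le s\}}{|\Ga_{L^-}|\,|\Ga_{L^+}|}\,.
\]

Parkkonen and Paulin \cite{PP24} proved that $\N_{D^-,D^+}(s)=c\,s^2e^{\delta s}+\bigO(s\,e^{\delta s})$ when $\KK\neq\OO$. This is also the estimate used in their recent paper \cite{PP26}. Their error term cannot be reduced in general, since a term of order $s\,e^{\delta s}$ is present for the modular orbifold. We prove that the terms of orders $s\,e^{\delta s}$ and $e^{\delta s}$ can always be extracted, and that what remains is exponentially smaller.

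Let $z_1,\dots,z_l\in\;]\rho,\delta[$ be such that the numbers $z_j(\delta-z_j)$ are the eigenvalues in $]0,\rho^2[$ of the Laplacian of $M$. Let $\BB_{m-1}$ be the Euclidean unit ball of dimension $m-1$.

\begin{theo}\label{theo:main}
Let $\kappa=\frac{\delta}{\delta+q+2}$. There exist real numbers $c_2,c_1,c_0,c'_1,\dots,c'_l$ such that, as $s\to+\infty$,
\[
\N_{D^-,D^+}(s)=(c_2\,s^2+c_1\,s+c_0)\,e^{\delta s}+\sum_{j=1}^lc'_j\,e^{z_js}
+\bigO\big(s^2e^{(\delta-\kappa)s}\big)\,.
\]
Furthermore, $\displaystyle c_2=\frac{2^{1-\delta}\,\delta\,\Vol(\BB_{m-1})^2}{|\Ga_{L^-}|\,|\Ga_{L^+}|\,\Vol(\SSS^{m-1})\,\Vol M}$.
\end{theo}

When $\KK=\RR$, the error term is $\bigO(s^2e^{\frac{n(n-1)}{n+1}s})$. This is the exponent of Lax and Phillips \cite{LP82} for counting orbit points in balls. For $n=2$, it is the exponent $\frac23$ obtained by Good \cite{Goo83} for common perpendiculars of {\em closed} geodesics (see also \cite{LeP25}), and by Deshouillers and Iwaniec \cite{DI82} for $\sum\mathbf d(k)\mathbf d(k+1)$, which is the case of the imaginary axis in the modular orbifold by \cite[\S3]{PP26}. For a point and one divergent geodesic in a hyperbolic surface, an asymptotic formula is due to Oh and Shah \cite{OS14}, and a power saving to Kelmer and Kontorovich \cite{KK18,KK18b}.

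For $\KK=\CC,\HH,\OO$, we have respectively $\kappa=\frac{2n}{2n+3},\frac{4n+2}{4n+7},\frac{22}{31}$. In these cases, we do not reach the saving $\frac\delta{m+1}$ known for orbit points \cite{BMW99}. For $\KK=\HH,\OO$, we have $z_j\le\delta-2$ (see \cite{Cor90}), so that the sum over $j$ may be omitted.

One would like the error term to be $\bigO(e^{(\rho+\epsilon)s})$, possibly after adding further explicit terms. This is conjectured in \cite{LeP25} for closed geodesics in surfaces. The next result shows that it is false for divergent geodesics when $\KK=\RR$ and $n\ge6$.

\begin{theo}\label{theo:omega}
For every $n\ge2$, there exists a divergent geodesic $D$ in an arithmetic real hyperbolic $n$-orbifold such that, for every finite linear combination $\mathscr M$ of functions $s\mapsto s^je^{zs}$ with $j\in\NN$ and $z\in\CC$,
\[
\limsup_{s\to+\infty}\;\frac{|\N_{D,D}(s)-\mathscr M(s)|}{s^2\,e^{(n-3)s}}>0\,.
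\]
\end{theo}

The best exponent valid for all real hyperbolic $n$-orbifolds hence lies between $n-3$ and $n-2+\frac2{n+1}$. We do not determine it. For $2\le n\le5$, we prove square root cancellation only for smoothed counts, see Remark \ref{rem:smooth}.

\medskip
We now state the arithmetic application. Let $K$ be an imaginary quadratic field, with ring of integers $\OK$, discriminant $D_K$, ideal norm $\Nr$ and M\"obius function $\mu$. Ideals are nonzero and integral. Let $\C$ be a subgroup of the class group, and let $\mathbf d_\C(x)$ be the number of ideals dividing $x$ whose class is in $\C$. The whole class group gives the usual divisor function. The trivial subgroup gives, up to the factor $|\OK^\times|$, the one of \cite{PP24,PP26}. For every ideal $\qqq$ and $k\in\OK\smallsetminus\{0\}$, we define $r_\C=\frac{2\pi|\C|}{|\OK^\times|\sqrt{|D_K|}}$, and $\ga_\qqq$ and $c_\qqq(k)$ by
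\[
\sum_{[\aaa\qqq]\in\C}(\Nr\aaa)^{-z}=r_\C\Big(\frac1{z-1}+\ga_\qqq+\bigO(z-1)\Big)\,,
\qquad c_\qqq(k)=\sum_{\gggg\mid\qqq,\;\gggg\mid k}\mu(\qqq\gggg^{-1})\Nr\gggg\,.
\]

\begin{theo}\label{theo:arith}
For every $k\in\OK\smallsetminus\{0\}$, as $X\to+\infty$, we have
\[
\sum_{\substack{x\in\OK\smallsetminus\{0,-k\}\\|x|^2\le X}}\!\!\!\mathbf d_\C(x)\,\mathbf d_\C(x+k)
=\frac{2\pi\,r_\C^2\,X}{\sqrt{|D_K|}}\sum_\qqq\frac{c_\qqq(k)}{(\Nr\qqq)^2}
\Big(\big(\ln\tfrac X{(\Nr\qqq)^2}+2\ga_\qqq-1\big)^2+1\Big)+\bigO(X^{\frac34}\ln^2X)\,.
\]
\end{theo}

For $K=\QQ(i)$, the leading term was conjectured by Motohashi \cite{Mot01}. For this field, see \cite{SV03}, whose formula, unlike ours, is uniform in a range of shifts, and \cite{DGM26}. For general $K$, the case $k=1$ with $\C$ trivial is proved in \cite{PP24,PP26} with error term $\bigO(X\ln X)$. Theorem \ref{theo:arith} also establishes the expansion suggested in \cite[Rem.~5 (3)]{PP26}, see Remark \ref{rem:gauss}.

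\medskip
The proof of Theorem \ref{theo:main} is spectral. In Section \ref{sec:waves}, we construct an almost exact eigenfunction behaving like $e^{-z\,d(\cdot,L)}$, and we show that the interaction of two of them recovers the distance between the two lines, uniformly in $z$. The error in the eigenvalue equation is concentrated near $L$ and has mean zero on the horospheres centred at the ends of $L$. Hence its sum over $\Ga$ is square integrable although $L$ diverges, and in Section \ref{sec:count} the spectral theorem suffices, without Eisenstein series. Continuing a Poincar\'e series by applying the resolvent to a better convergent one is a method of Selberg \cite{Sel65}, see also \cite{GS83}. Removing a divergent constant term by an invariant differential operator is a familiar regularisation, see for instance \cite{KR94}. Theorems \ref{theo:omega} and \ref{theo:arith} are proved in Sections \ref{sec:gaps} and \ref{sec:arith}. The link between divisor sums and common perpendiculars that we use there comes from \cite{PP24}.

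\section{Geometric and spectral background}\label{sec:back}

We write $f\ll g$ for $f=\bigO(g)$. The implied constants may depend on $\Ga$ and $L^\pm$.

The space $\wM$ is CAT$(-1)$, which gives the following inequalities. Let $L$ be a geodesic line and $y\in L$. If $y_0$ is the closest point of $L$ to a point $x$, respectively to a line $L'$ with $d(L,L')\ge1$, then
\begin{equation}\label{eq:cat}
d(y,x)\ge d(y,y_0)+d(y_0,x)-\bigO(1),\qquad d(y,L')\ge d(y,y_0)+d(L,L')-\bigO(1)\,.
\end{equation}
The Hessian of a Busemann function $\beta$ is bounded, and satisfies $\nabla^2\beta(Y,Y)\ge|Y|^2-d\beta(Y)^2$.

Let $\xi$ be an endpoint of $L$, let $o\in L$, and let $(a_h)_{h\in\RR}$ be the transvections along $L$ towards $\xi$. The horospherical group $N=N_\xi$ has Lie algebra $\nnn_1\oplus\nnn_2$, of dimensions $p$ and $q$, with $\nnn_2=[\nnn_1,\nnn_1]$ central, and $a_h\exp(Y_1+Y_2)a_{-h}=\exp(e^hY_1+e^{2h}Y_2)$. In the coordinates $na_ho$, the volume form is $e^{-\delta h}dn\,dh$. The nonnegative Laplacian $\Delta$ acts on functions of $h$ by $-\partial_h^2+\delta\,\partial_h$. By transversality when $r$ is small, and by conjugating by $a_h$ when $r$ is large,
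\begin{equation}\label{eq:box}
d(\exp(Y_1+Y_2)o,L)\le r\quad\Longrightarrow\quad|Y_1|\ll e^r-1,\quad|Y_2|\ll e^{2r}-1\,.
\end{equation}

Let $\xi$ be a parabolic fixed point, with stabiliser $\Ga_\xi$. Then $\Ga'_\xi=\Ga\cap N_\xi$ has finite index in $\Ga_\xi$ and is a cocompact lattice in $N_\xi$. It meets $\exp\nnn_2$ in a lattice and projects to a lattice of $N_\xi/\exp\nnn_2$. There are finitely many orbits of parabolic fixed points, and an equivariant family of pairwise disjoint horoballs $H_\xi=\{h_\xi\ge0\}$ with cocompact complement \cite{GR70}. Here $h_\xi$ is the Busemann function increasing towards $\xi$. After shrinking them, we may assume that each line $\ga L^\pm$ meets only the two horoballs centred at its endpoints.

Fix $o_*\in\wM$. A point of $\ga L^\pm$ within distance $r$ of the complement of these two horoballs is within distance $r+\bigO(1)$ of $\ga o_*$. Every ball of radius $r$ contains $\bigO(e^{\delta r})$ points of $\Ga o_*$. Let $\ell_\ga=d(L^-,\ga L^+)$. If $L^-$ and $\ga L^+$ have no common endpoint, it follows that $d(o_*,\ga o_*)\le3\ell_\ga+\bigO(1)$. Hence only finitely many such $\ga$ lie outside
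\[
\G=\{\ga\in\Ga:\ell_\ga\ge1\}\,,
\]
and the series $Z(z)=\sum_{\ga\in\G}e^{-z\ell_\ga}$ has an abscissa of convergence $\sigma_0\le3\delta$.

\medskip
We write $z=\sigma+it$, and we define
\[
\nu=z-\rho,\qquad\lambda=z(\delta-z)=\rho^2-\nu^2,\qquad\alpha=\frac{\delta-z}{z},\qquad
S=\big\{z:\rho-\tfrac14\le\sigma\le3\delta+3\big\}\,.
\]
Note that $\sigma\ge\frac14$ on $S$. Our estimates are uniform in $z\in S$ unless otherwise stated.

For a subgroup $\Lambda$ of $\Ga$, let $\Res_\Lambda(z)=(\Delta-\lambda)^{-1}$ on $L^2(\Lambda\bs\wM)$. If $\Lambda=\Ga$, the spectrum below $\rho^2$ consists of finitely many eigenvalues, namely $0$ and the $z_j(\delta-z_j)$, see for instance \cite{BMW99}. If $\Lambda\subset\Ga_\xi$, there is no spectrum below $\rho^2$, since $e^{\rho h_\xi}$ is a positive $\Lambda$-invariant eigenfunction with eigenvalue $\rho^2$.

The resolvent of $\wM$ is the convolution by the radial function (see \cite{Koo84,MW92})
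\[
G_z(r)=\frac{C(z)}{(2\cosh r)^{z}}\;{}_2F_1\Big(\frac z2,\frac{z-q+1}2;\nu+1;\frac1{\cosh^2r}\Big),\qquad
C(z)=\frac{2^{z-2}\,\Ga(\frac z2)\,\Ga(\frac{z-q+1}2)}{\pi^{m/2}\,\Ga(\nu+1)}\,.
\]
The function $C$ is holomorphic on $S$, and by Stirling's formula
\begin{equation}\label{eq:C}
C(z)\ll|z|^{\frac{m-3}2},\qquad C(\delta)=\frac{2^\delta}{\delta\,\Vol(\SSS^{m-1})}\,.
\end{equation}
We have $G_z(r)\sim C(z)e^{-zr}$ as $r\to+\infty$, and $G_z$ is integrable if $\sigma>\delta$. Euler's integral for ${}_2F_1$ gives $|G_z|\ll|z|^{m/2}G_\sigma$ if $z\in S$ and $\sigma\ge\delta+1$.

For a function $f$ on $\wM$, let $f^\Lambda=\sum_{\ga\in\Lambda}f\circ\ga^{-1}$. If $\sigma>\delta$ and $f_1,f_2\ll e^{-2\delta\,d(\cdot,\,o_*)}$, then $|f_i|^\Lambda$ is bounded and integrable on $\Lambda\bs\wM$. By unfolding, with absolute convergence,
\begin{equation}\label{eq:unfold}
\sum_{\ga\in\Lambda}\int_{\wM}(G_z*f_1)\;f_2\circ\ga^{-1}=\int_{\Lambda\bs\wM}\big(\Res_\Lambda(z)f_1^\Lambda\big)\,f_2^\Lambda\,.
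\end{equation}

\section{Two lemmas on waves emitted by a geodesic line}\label{sec:waves}

Let $A=20\,\delta$ and $Q(r)=(1+|z|r)\,e^r$.

\begin{lemm}\label{lem:wave}
To every geodesic line $L$, one can associate functions $V^L_z$ and $v^L_z=(\Delta-\lambda)V^L_z$ on $\wM$, holomorphic in $z\in S$ and equivariant under the isometries of $\wM$, with the following properties, where $r=d(\cdot,L)$.

\smallskip\noindent(i) We have $V^L_z\ll|z|^{\frac m2-1}e^{-\sigma r}$, and $V_z^L=\alpha\,e^{-zr}+\bigO(e^{-(\sigma+2)r})$ if $r\ge\frac12$.

\smallskip\noindent(ii) For $0\le j\le\delta$, we have $|\nabla^jv^L_z|+|z|\,|\nabla^j\partial_zv^L_z|\ll|z|^{\frac m2+1+j}\,Q(r)^{-A}$.

\smallskip\noindent(iii) If $\xi$ is an endpoint of $L$, then $\int_{N_\xi}v^L_z(ny)\,dn=0$ for every $y\in\wM$.

\smallskip\noindent(iv) The integral of $v^L_\delta$ over the complement of two disjoint horoballs centred at the endpoints of $L$ is $-2^{1-\delta}\,\delta\,\Vol(\BB_{m-1})$.
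\end{lemm}

\dem {\bf Step 1. } We first compute the Laplacian in Fermi coordinates. Let $e$ be the unit tangent vector of $L$ and let $u$ be the arclength on $L$. A point outside $L$ is $\exp(rw)$, with $w$ a unit normal vector at the point of parameter $u$. By parallel transport, $w\in\SSS^{m-2}$.

On $w^\perp$, the sectional curvature form $Y\mapsto\langle R(Y,w)w,Y\rangle$ has eigenvalues $-1$ and $-4$, with multiplicities $p$ and $q$. Let $\Pi$ and $P$ be the orthogonal projections on the second eigenspace and on $\RR e$. Let $\omega=|\Pi e|$ and $\tau=\tanh r$. By the Jacobi equation, the differential of $(u,w)\mapsto\exp(rw)$ is, up to parallel transport,
\[
\sinh r\;\big(\id-\Pi+\cosh r\;\Pi\big)\big(\id+(\tau^{-1}-1+\tau\,\Pi)P\big)\,.
\]
Its determinant is
\[
\Theta=(\cosh r)^\delta\,\tau^{m-2}\,(1+\omega^2\tau^2)\,,
\]
and the inverse of its last factor is $\id-(1+\omega^2\tau^2)^{-1}(1-\tau+\tau^2\Pi)P$. Hence the inverse of the metric of the tube of radius $r$ is $\sinh^{-2}r$ times a smooth function of $(\tau,w)\in[0,1]\times\SSS^{m-2}$. The function $\tau\,\partial_r\ln\Theta$ is also smooth in $(\tau,w)$, and equals $\delta$ at $\tau=1$. Since $\partial_r=(1-\tau^2)\partial_\tau$, on functions independent of $u$ we get
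\begin{equation}\label{eq:fermi}
e^{\nu r}\,\Theta^{\frac12}\,(\Delta-\lambda)\,\Theta^{-\frac12}e^{-\nu r}=-\partial_r^2+2\nu\,\partial_r+\LL\,,
\end{equation}
where $(\sinh r)^2\LL$ is a differential operator on $\SSS^{m-2}$, independent of $z$, with coefficients smooth in $(\tau,w)\in[0,1]\times\SSS^{m-2}$.

\step2 We solve Equation \eqref{eq:fermi} approximately. Let $x=\coth r-1$ and $\zeta=z/x$. We have
\[
x'=-x(x+2)=-\sinh^{-2}r,\qquad x(r+\theta)\le e^{-2\theta}x(r)\ \text{ for }\theta\ge0,\qquad r\,x\le1\,.
\]
We write $F=\bigO^*(g)$ if $\partial_r^iD(z\partial_z)^jF\ll(1+x)^ig$ for all $i\in\NN$, $j\in\{0,1\}$ and every differential operator $D$ on $\SSS^{m-2}$. The operator $\LL$ maps $\bigO^*(g)$ to $\bigO^*(x(1+x)g)$. Let
\[
b_0=2^{-\rho}\sqrt{1+\omega^2},\qquad
b_{j+1}(r)=\int_0^{\infty}k(\theta)\,(\LL b_j)(r+\theta)\,d\theta,\qquad k(\theta)=\frac{1-e^{-2\nu\theta}}{2\nu}\,.
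\]
Then $-b_{j+1}''+2\nu\,b'_{j+1}=-\LL b_j$. We claim that $b_j=\bigO^*(|\zeta|^{-j})$. Indeed, $k$ and $\partial_\nu k$ are $\bigO(e^\theta/|z|)$ since $\Re\,\nu\ge-\frac14$, and
\[
\int_0^\infty(1+\theta)\,e^\theta\,\big(x^{j+1}(1+x)\big)(r+\theta)\,d\theta\ll x(r)^{j+1}\,.
\]
This gives the induction step for the derivatives in $r$ and $w$. For the derivative in $z$, we use $z\partial_zk=\theta\,\partial_\theta k-k+\rho\,\partial_\nu k$, and integrate the first term by parts, noting that $\theta\,x(r+\theta)\le1$.

Let $J$ be a large integer and $b=b_0+\dots+b_J$. Let $\Psi$ be a real polynomial such that $\Psi-1$ vanishes at $0$ and $\Psi$ vanishes at $1$, both to order $2J$. Let $\chi=\Psi(\frac1{1+\zeta})$, which is holomorphic in $z$. As $\Re\,\zeta>0$, we have $\chi=\bigO^*(|\zeta|^{2J})$ where $|\zeta|\le1$, and $1-\chi=\bigO^*(|\zeta|^{-2J})$ where $|\zeta|\ge1$. We define
\[
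U=e^{-\nu r}\,\Theta^{-\frac12}\,\chi\,b,\qquad f=(\Delta-\lambda)U,\qquad
V^L_z=z^{-2}\Delta U=\alpha\,U+z^{-2}f\,,
\]
so that $v^L_z=z^{-2}\Delta f$. These functions do not depend on $u$, and the construction is equivariant.

\step3 Let us prove (i) and (ii). By Equation \eqref{eq:fermi},
\[
f=e^{-\nu r}\,\Theta^{-\frac12}\big(\chi\,\LL b_J-\chi''b-2\chi'b'+2\nu\,\chi'b\big)\,.
\]
Let $\eta=\min\{|\zeta|,|\zeta|^{-1}\}$. We have $1+x\ll|z|/\eta$ and $e^{\rho r}\Theta^{-1/2}=\bigO^*((1+x)^{m/2-1})$. Hence
\[
f=e^{-zr}\,\bigO^*\big(|z|^{\frac m2+1}\,\eta^{J-\frac m2-1}\big)\,.
\]
Applying $\Delta$ multiplies this bound by $\bigO(|z|^2\eta^{-2})$, and applying $z\partial_z$ multiplies it by $\bigO(1+|z|r)=\bigO(\eta^{-1})$. If $J$ is large enough, then $U$ vanishes along $L$ to such a high order that these computations hold on the whole of $\wM$. Since $Q\ll\eta^{-2}$, we obtain
\[
\Delta^i(z\partial_z)^jf\ll|z|^{\frac m2+1+2i}\,Q^{-A}\qquad(0\le i\le\delta+1,\;j=0,1)\,.
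\]
Interior elliptic estimates on balls of radius $1/|z|$, on which $Q$ varies by a bounded factor, give (ii).

Next, $U\ll e^{-\sigma r}(1+x)^{m/2-1}\min\{1,|\zeta|\}^J\ll|z|^{m/2-1}e^{-\sigma r}$. If $r\ge\frac12$, the choice of $b_0$ gives $U=e^{-zr}(1+\bigO(e^{-2r}))$, and we have $\eta\ll|z|^{-1}e^{-2r}$. With the bound on $f$, this proves (i).

\step4 Let us prove (iii) and (iv). Let $I(z)=\int_Nf(no)\,dn$, which converges by Equation \eqref{eq:box}. Since $f$ is invariant under the transvections $a_h$, we have $\int_Nf(na_ho)\,dn=I(z)\,e^{\delta h}$. This function is harmonic, which proves (iii).

The flux of $\nabla f$ into any horoball centred at $\xi$ is therefore $\delta\,I(z)$. Furthermore, $I(z)$ is the integral of $f$ over a fundamental domain of $a_1$, hence it is the same for both endpoints of $L$. By Green's formula, the integral in (iv) is $-2I(\delta)/\delta$. At $z=\delta$, we have $f=\Delta U$, so that
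\[
I(\delta)=-\lim_{r\to\infty}\int_{\SSS^{m-2}}\Theta\;\partial_rU\,dw=\delta\,2^{-\delta}\int_{\SSS^{m-2}}(1+\omega^2)\,dw\,.
\]
The plane spanned by $e$ and $w$ has curvature $-1-3\omega^2$, and the Ricci curvature is $-(p+4q)$. Hence the mean of $\omega^2$ is $\frac q{m-1}$, and the last integral is $\delta\,\Vol(\BB_{m-1})$.
\cqfd

\begin{lemm}\label{lem:two}
If $L$ and $L'$ are geodesic lines at distance $\ell\ge1$, then
\[
C(z)\int_{\wM}V^L_z\,v^{L'}_z=\alpha^2\,e^{-z\ell}+\bigO\big(|z|\,e^{-(\sigma+2)\ell}\big)\,.
\]
\end{lemm}

\dem Let $[x_0,y_0]$ be the common perpendicular, with $y_0\in L'$. We use the Fermi coordinates $(r,u,w)$ around $L'$, with $u=0$ at $y_0$. Let $\xi$ be the endpoint of the ray from $y_0$ through $x_0$, and let $\beta(y)=\lim_{y'\to\xi}\big(d(y',y)-d(y',y_0)\big)$. Let $D=d(\cdot,L)$, $V=V^L_z$ and $v=v_z^{L'}$. By Equation \eqref{eq:cat},
\begin{equation}\label{eq:lower}
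|u|-r-\bigO(1)\;\le\;\beta,\;D-\ell\;\le\;|u|+r\,.
\end{equation}

\step1 We first prove that
\begin{equation}\label{eq:helg}
C(z)\int_{\wM}e^{-z\beta}\,v=\alpha\,.
\end{equation}
Both sides are holomorphic on $S$, so we may assume that $\sigma>\delta$. Then $G_z$ is integrable and $V_z^{L'}$ and $v$ are bounded, hence $V_z^{L'}=G_z*v$. We evaluate this equality at $y'\in[y_0,\xi[$, multiply it by $e^{z\,d(y',y_0)}$ and let $y'$ tend to $\xi$. The left hand side tends to $\alpha$ by Lemma \ref{lem:wave} (i). On the right hand side, the unit ball around $y'$ is negligible by Lemma \ref{lem:wave} (ii). Outside this ball, the integrand is dominated by a multiple of $e^{\sigma(r-|u|)}|v|$, by Equation \eqref{eq:cat}. Equation \eqref{eq:helg} follows.

\step2 Let $\varepsilon=D-\ell-\beta$. We claim that
\begin{equation}\label{eq:eps}
|\nabla\varepsilon|\ll e^{2(r-\ell)}\ \text{ outside }L,\qquad\varepsilon\ll(1+|u|)\,e^{2(r-\ell)}\,.
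\end{equation}
Since $\varepsilon(y_0)=0$, the second bound follows from the first one by integration. As $|\nabla\varepsilon|\le2$, we may assume that $\eta=e^{r-\ell}$ is small at the given point $y$.

By comparison with the real hyperbolic plane, the line $L'$ is seen from $x_0$ under an angle $\bigO(e^{-\ell})$. Hence $\angle_{x_0}(y_0,y)\ll\eta$. Thus the segment $[x_0,y]$ makes an angle $\frac\pi2+\bigO(\eta)$ with $L$, and an angle $\pi-\bigO(\eta)$ with $[x_0,\xi[$. By comparison again, the closest point $x$ to $y$ on $L$ and the ray $[y,\xi[$ are both within distance $\bigO(\eta)$ of $x_0$. Since $d(y,x)\ge\ell-r$, we get $\angle_y(x,\xi)\ll\eta^2$. This is the angle between $\nabla D$ and $\nabla\beta$ at $y$, which proves the claim.

\step3 By Equation \eqref{eq:helg}, it remains to bound $C(z)\int(V-\alpha\,e^{-z(\ell+\beta)})\,v$. Let $r_0\in\;]0,\frac12]$ be a small constant. By Lemma \ref{lem:wave} (i) and Equations \eqref{eq:lower} and \eqref{eq:eps},
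\[
V-\alpha\,e^{-z(\ell+\beta)}\ll|z|^{\frac m2}\,(1+|u|)\,e^{-(\sigma+2)(\ell-r)-\sigma|u|}\,.
\]
Where $r\ge r_0$, we have $v\ll|z|^{m/2+1-A}e^{-Ar}$, so this region contributes $\bigO(e^{-(\sigma+2)\ell})$.

Now consider the tube $r\le r_0$. By Lemma \ref{lem:wave} (ii),
\begin{equation}\label{eq:mass}
\int|v|\,\Theta\,dr\,dw\ll|z|^{\frac m2+1}|z|^{-(m-1)}=|z|^{2-\frac m2}\,,
\end{equation}
and the product of this bound by $|C(z)|$ is $\bigO(|z|^{1/2})$. In the tube, $D\ge\frac12$, so that replacing $V$ by $\alpha\,e^{-zD}$ costs $\bigO(|z|^{1/2}e^{-(\sigma+2)\ell})$. Since $v$ does not depend on $u$, it now suffices to prove that, for fixed $w$ and $r\le r_0$,
\begin{equation}\label{eq:vdc}
\int_\RR e^{-it\beta}\,g\,du\ll|z|^{\frac12}e^{-2\ell},\qquad\text{where}\quad g=e^{-\sigma\beta}(e^{-z\varepsilon}-1)\,.
\end{equation}
By Equations \eqref{eq:lower} and \eqref{eq:eps}, the function $\varepsilon$ is bounded in the tube, and
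\[
|g|+|\partial_ug|\ll|z|\,e^{-2\ell}\,(1+|u|)\,e^{-\sigma|u|}\,.
\]
The curve parametrised by $u$ has speed $1+\bigO(r_0)$ and acceleration $\bigO(r_0)$. Hence $\partial_u^2\beta$ is bounded and, if $r_0$ is small enough, $\partial_u^2\beta\ge\frac12$ wherever $|\partial_u\beta|\le\frac12$. The latter condition therefore defines an interval. Using van der Corput's lemma on this interval and an integration by parts outside it, we get $\int_Ie^{-it\beta}du\ll|z|^{-1/2}$ for every interval $I$ of length at most $1$. Equation \eqref{eq:vdc} follows by integrating by parts on each unit interval.
\cqfd

\section{Counting the common perpendiculars}\label{sec:count}

Let $L$ be a translate by $\Ga$ of $L^-$ or $L^+$, with endpoints $\xi,\xi'$. For $R\ge1$, let $v^L_{z,R}$ be the function equal to $0$ on $\{h_\xi\ge R\}\cup\{h_{\xi'}\ge R\}$ and to $v_z^L$ elsewhere. On its support, $|u|\le R+r+\bigO(1)$. Hence it decays fast enough for Equation \eqref{eq:unfold} to apply. The next lemma is where Lemma \ref{lem:wave} (iii) is used. Without it, the bound would be exponential in $R$.

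\begin{lemm}\label{lem:cusp}
Let $L$ be fixed, let $\Lambda$ be $\Ga$, $\Ga_\xi$ or $\{\id\}$, and let $f$ be $v^L_{z,R}$ or $z\partial_zv^L_{z,R}$. Then
\[
\|f^\Lambda\|^2_{L^2(\Lambda\bs\wM)}\ll R\,|z|^{3+q}\,.
\]
\end{lemm}

\dem As in Equation \eqref{eq:mass}, we have $\|f\|_{L^1(\wM)}\ll R\,|z|^{2-m/2}$. It is therefore enough to prove that
\begin{equation}\label{eq:sup}
\sup_{\wM}|f^\Lambda|\ll|z|^{\frac m2+1+q}\,.
\end{equation}
For the trivial group, this follows from Lemma \ref{lem:wave} (ii).

Let us prove it for the group $\Ga'_\xi$, which gives it for $\Ga_\xi$ by summing over finitely many cosets. Let $o=L\cap\partial H_\xi$ and $y=na_ho$. If $\ga,\ga'\in\Ga'_\xi$ are such that $\ga L$ and $\ga'L$ are within distance $r$ of $y$, then Equation \eqref{eq:box} applies to $a_{-h}\ga^{-1}na_h$ and to $a_{-h}\ga'^{-1}na_h$. Hence $\ga^{-1}\ga'=\exp(Y_1+Y_2)$ with $|Y_1|\ll e^h(e^r-1)$ and $|Y_2|\ll e^{2h}(e^{2r}-1)$. Counting first the projections to $N/\exp\nnn_2$, the number of such $\ga$ is at most a constant times
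\[
\big(1+e^h(e^r-1)\big)^p\big(1+e^{2h}(e^{2r}-1)\big)^q\ll B(h)\,Q(r)^\delta,\quad\text{where}\quad
B(h)=\Big(1+\frac{e^h}{|z|}\Big)^p\Big(1+\frac{e^{2h}}{|z|}\Big)^q.
\]
A dyadic decomposition according to the value of $Q$ gives
\begin{equation}\label{eq:parab}
\sum_{\ga\in\Ga'_\xi}Q(d(y,\ga L))^{-A}\ll B(h)\,.
\end{equation}
If $e^h\le1+|z|$, then $B(h)\ll|z|^q$ and we are done.

Assume now that $e^h>1+|z|$. If $h\ge R$, the sum $f^{\Ga'_\xi}(y)$ vanishes. Otherwise, the truncation plays no role on the horosphere through $y$. The function $\varphi:n\mapsto f^{\Ga'_\xi}(na_ho)$ on the compact connected manifold $\Ga'_\xi\bs N$ then has mean zero, by Lemma \ref{lem:wave} (iii). So do its derivatives along left invariant vector fields. By iterating the mean value inequality, $\sup|\varphi|$ is bounded by a constant times the supremum of its left invariant derivatives of order exactly $\delta$. Since $n\exp(Y_1+Y_2)a_h=na_h\exp(e^{-h}Y_1+e^{-2h}Y_2)$, each derivative gains a factor $e^{-h}$. By Lemma \ref{lem:wave} (ii) and Equation \eqref{eq:parab}, we get
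\[
\sup|\varphi|\ll e^{-\delta h}\,|z|^{\frac m2+1+\delta}\,B(h)\ll|z|^{\frac m2+1+q}\,.
\]

Finally, let $\Lambda=\Ga$ and $y\in\wM$. If $y$ lies in a horoball $H_{\xi''}$, we may assume that $\xi''$ belongs to a finite set of representatives of the cusps. The elements $\ga$ such that $\ga L$ ends at $\xi''$ form finitely many cosets of $\Ga'_{\xi''}$, to which the previous case applies. For all the other $\ga$ (all $\ga$, if $y$ lies in no horoball), we have $d(y,\ga o_*)\le2\,d(y,\ga L)+\bigO(1)$ by Section \ref{sec:back}. Their total contribution is $\bigO(|z|^{m/2+1})$ by Lemma \ref{lem:wave} (ii). This proves Equation \eqref{eq:sup}.
\cqfd

\noindent{\bf Proof of Theorem \ref{theo:main}. } Let $\N_0(s)=\card\{\ga\in\G:\ell_\ga\le s\}$, which is equal to $|\Ga_{L^-}|\,|\Ga_{L^+}|\,\N_{D^-,D^+}(s)+\bigO(1)$.

\step1 We compare $Z$ with a sum of interactions. For $z\in S$ with $\sigma>3\delta$, let
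\[
F(z)=\sum_{\ga\in\G}\int_{\wM}V_z^{L^-}v_z^{\ga L^+}=\sum_{\ga\in\G}\int_{\wM}(G_z*v_z^{L^-})\,v_z^{\ga L^+}\,.
\]
By Lemma \ref{lem:two}, we have
\begin{equation}\label{eq:ZFE}
Z=\alpha^{-2}\,(CF+E)\,,
\end{equation}
where $E$ extends holomorphically to the part of $S$ where $\sigma>\sigma_0-2$. For every $\epsilon>0$, we have $E(z)\ll_\epsilon|z|$ when $\sigma\ge\sigma_0-2+\epsilon$.

\step2 We truncate. For $R\in\NN\smallsetminus\{0\}$, let $F_R$ be defined by the second expression of $F$, with $v_{z,R}$ instead of $v_z$ for both lines. We claim that
\begin{equation}\label{eq:trunc}
F(z)-F_R(z)\ll|z|^{2m+2}\,e^{-R}\qquad\text{if}\quad3\delta+2\le\sigma\le3\delta+3\,.
\end{equation}
We use $|G_z|\ll|z|^{m/2}G_\sigma$ and $v^L_z\ll|z|^{m/2+1}e^{-A\,d(\cdot,L)}$. By Equation \eqref{eq:cat}, we have $G_\sigma*e^{-A\,d(\cdot,L)}\ll e^{-\sigma d(\cdot,L)}$. If $\xi$ is an endpoint of $L^-$ and $\ga\in\G$, then $\ga L^+$ does not meet $H_\xi$, so that $d(\cdot,\ga L^+)\ge R$ on $\{h_\xi\ge R\}$. Hence, by Equation \eqref{eq:cat} again,
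\[
\int_{h_\xi\ge R}e^{-A\,d(\cdot,L^-)-\sigma d(\cdot,\ga L^+)}
\le e^{-R}\int_{\wM}e^{-A\,d(\cdot,L^-)-(\sigma-1)d(\cdot,\ga L^+)}\ll e^{-R}\,e^{-(\sigma-1)\ell_\ga}\,.
\]
This is summable over $\ga\in\G$. The ends of $\ga L^+$ are treated symmetrically, and the claim follows.

\step3 We express $F_R$ in terms of resolvents. For each endpoint $\xi$ of $L^-$ and each endpoint $\xi'$ of $L^+$, the set $\{\ga\in\Ga:\ga\xi'=\xi\}$ is empty or is a coset $\Ga_\xi\ga_0$. Two of these four sets intersect only in elements such that $\ga L^+=L^-$, which are finitely many. Hence, by Section \ref{sec:back}, the indicator function of $\G$ is the one of $\Ga$, minus the ones of these cosets, plus a function with finite support. By Equation \eqref{eq:unfold}, the function $F_R$ is thus a fixed finite linear combination of terms
\begin{equation}\label{eq:terms}
\int_{\Lambda\bs\wM}\Big(\Res_\Lambda(z)\big(v^{L^-}_{z,R}\big)^\Lambda\Big)\,\big(v^{\ga_0L^+}_{z,R}\big)^\Lambda\,.
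\end{equation}
Exactly one of them has $\Lambda=\Ga$, and its coefficient is $1$. In the other ones, either $\Lambda$ is trivial, or $\Lambda=\Ga_\xi$ and both lines end at $\xi$.

Lemma \ref{lem:cusp} applies to all these terms. In particular, the two periodised functions are locally bounded, hence holomorphic, as functions of $z$ with values in $L^2(\Lambda\bs\wM)$. Therefore $F_R$ extends meromorphically to the part of $S$ where $\sigma>\rho$, with at most simple poles at $\delta,z_1,\dots,z_l$. It has polynomial growth in $t$ when $\sigma-\rho$ is bounded from below. The pole at $\delta$ comes from the constant functions on $M$. By Lemma \ref{lem:wave} (iv), its residue is
\begin{equation}\label{eq:res}
\frac{2^{2-2\delta}\,\delta\,\Vol(\BB_{m-1})^2}{\Vol M}\,.
\end{equation}

\step4 We continue $Z$. Let $\Omega$ be the connected open set $\{\rho<\sigma<3\delta+3\}\smallsetminus\{\delta,z_1,\dots,z_l\}$. The holomorphic function $F_{R+1}-F_R$ is $\bigO(R)$ on compact subsets of $\Omega$ by Lemma \ref{lem:cusp}. It is $\bigO(e^{-R})$ on a fixed disc by Equation \eqref{eq:trunc}. By the two constants theorem, it is $\bigO(e^{-cR})$ on every compact subset of $\Omega$, for some $c>0$ depending on this subset.

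Hence $F_R$ converges, at this rate, to a meromorphic extension of $F$. This extension has at most simple poles at $\delta,z_1,\dots,z_l$, and its residue at $\delta$ is given by Equation \eqref{eq:res}. If we had $\sigma_0>\delta$, then Equation \eqref{eq:ZFE} would extend $Z$ holomorphically near $\sigma_0$. This contradicts Landau's theorem on Dirichlet series with positive coefficients. Thus $\sigma_0\le\delta$.

\step5 We bound $F_R$ on the line $\sigma=\rho+\frac1s$, for $s$ large. If $|t|\le1$, then $\|\Res_\Lambda(z)\|\ll s^2$, so that $F_R(z)\ll R\,s^2$. We claim that for every $Y\ge1$,
\begin{equation}\label{eq:mean}
\int_{Y\le|t|\le2Y}|F_R(z)|\,dt\ll R\,Y^{2+q}\,\ln(2+sY)\,.
\end{equation}
By symmetry, we only consider $t>0$. A point of the spectrum is $\rho^2+\theta^2$, with $\theta\ge0$ or $\theta\in i\,]0,\rho]$. We have $\rho^2+\theta^2-\lambda=(\nu+i\theta)(\nu-i\theta)$, so that, uniformly in $\theta$,
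\[
\int_Y^{2Y}\frac{dt}{|\rho^2+\theta^2-\lambda|}\ll\frac{\ln(2+sY)}Y\,.
\]
By the spectral theorem, for all fixed $f_1,f_2\in L^2(\Lambda\bs\wM)$, we get
\[
\int_Y^{2Y}\Big|\int_{\Lambda\bs\wM}(\Res_\Lambda(z)f_1)\,f_2\,\Big|\,dt\ll\frac{\ln(2+sY)}Y\,\|f_1\|\,\|f_2\|\,.
\]
In Equation \eqref{eq:terms}, the two functions $f_i=f_i(t)$ depend on $t$. We write $f_i(t)=f_i(Y)+\int_Y^tf_i'(t')\,dt'$, expand, and apply the above bound to each pair of fixed functions that appears. By Lemma \ref{lem:cusp}, we have $\|f_i(Y)\|+\int_Y^{2Y}\|f'_i(t')\|\,dt'\ll(R\,Y^{3+q})^{1/2}$. Equation \eqref{eq:mean} follows.

\step6 We conclude by Perron's formula. Let $\phi\ge0$ be a smooth function with support in $[-1,1]$ and integral $1$, and let $\Phi(z)=\int\phi(\theta)e^{-z\theta}d\theta$. Let $T=e^{\kappa s}$ and $R=\lceil A's\rceil$, where $A'$ is a large constant. Since $\N_0$ is nondecreasing, $\N_0(s)$ lies between the two values, for $s'=s\pm\frac1T$, of
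\[
\int\N_0\Big(s'-\frac\theta T\Big)\phi(\theta)\,d\theta=\frac1{2\pi i}\int_{\sigma=3\delta+2}
\frac{C(F-F_R)+E+CF_R}{\alpha^2}\;\Phi\Big(\frac zT\Big)\,e^{zs'}\,\frac{dz}z\,.
\]
We have $\Phi(z/T)\ll_j(1+|t|/T)^{-j}$ on $S$ for every $j$. We treat the three terms separately.

By Equation \eqref{eq:trunc}, the term $C(F-F_R)$ contributes $\bigO(1)$ if $A'$ is large enough.

For the term $E$, we move the contour to $\sigma=\delta-2\kappa$. This is allowed, since $\kappa<1$ and $\rho-2\kappa\ge-\frac16$. The new integral is $\bigO(T\,e^{(\delta-2\kappa)s})=\bigO(e^{(\delta-\kappa)s})$.

For the term $CF_R$, we move the contour to $\sigma=\rho+\frac1s$. By Equations \eqref{eq:C} and \eqref{eq:mean}, summing over the powers $Y$ of $2$, the new integral is at most a constant times
\[
s^3e^{\rho s}+R\,e^{\rho s}\sum_YY^{\frac{m-1}2+q}\,\ln(2+sY)\Big(1+\frac YT\Big)^{-j}
\ll s^2\,e^{\rho s}\,T^{\frac{m-1}2+q}=s^2e^{(\delta-\kappa)s}\,.
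\]
Here $j$ is large, and the last equality holds since $m+1+2q=\delta+q+2$.

We have crossed the poles $\delta,z_1,\dots,z_l$. By Step 4, applied on small circles around them, replacing $F_R$ by $F$ in the residues costs $\bigO(1)$ if $A'$ is large enough. Near the poles, $\Phi(z/T)\,e^{\pm z/T}=1+\bigO(1/T)$, and the poles have order at most $3$. Hence replacing $\Phi(z/T)e^{zs'}$ by $e^{zs}$ costs $\bigO(s^2e^{\delta s}/T)$. Therefore
\[
\N_0(s)=\operatorname*{Res}_{z=\delta}\frac{Z(z)\,e^{zs}}z+\sum_{j=1}^l\operatorname*{Res}_{z=z_j}\frac{C(z)F(z)\,e^{zs}}{\alpha^2\,z}+\bigO\big(s^2e^{(\delta-\kappa)s}\big)\,.
\]
The poles $z_j$ are at most simple, and all residues are real. By Equations \eqref{eq:C}, \eqref{eq:ZFE} and \eqref{eq:res}, as $z\to\delta$,
\[
Z(z)\sim\frac{2^{2-\delta}\,\delta^2\,\Vol(\BB_{m-1})^2}{\Vol(\SSS^{m-1})\,\Vol M}\;\frac1{(z-\delta)^3}\,.
\]
This gives the value of $c_2$.
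\cqfd

\begin{rema}\label{rem:smooth}
(1) We have proved that $Z$ extends meromorphically to $\sigma>\max\{\rho,\delta-2\}$. For $\psi\in C_c^\infty(\RR)$, replace $\Phi(z/T)/z$ in Step 6 by $\int\psi(\theta)e^{z\theta}d\theta$, and move both contours to $\sigma=\max\{\rho,\delta-2\}+\epsilon$, for $\epsilon>0$ small. This gives an expansion of $\sum_{\ga\in\G}\psi(\ell_\ga-s)$ of the same form as in Theorem \ref{theo:main}, with error term $\bigO(e^{(\max\{\rho,\delta-2\}+\epsilon)s})$. For $\delta\le4$, this is square root cancellation.

\smallskip\noindent(2) For $\KK=\RR$, our value of $c_2$ is the one of \cite[\S4]{PP24}. For $\KK=\CC,\HH$, it agrees with the general formula given there in terms of a constant $\Xi_{\wM}$, provided that $\Xi_{\wM}=2^q\Vol(\BB_{m-1})$. This is the volume of the ellipsoid $|\zeta|^2+\frac14|u|^2\le1$ that defines $\Xi_{\wM}$ in \cite[\S5]{PP24}, but it differs from the value stated there.
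\end{rema}

\section{Gaps between the lengths of common perpendiculars}\label{sec:gaps}

\noindent{\bf Proof of Theorem \ref{theo:omega}. } We use the hyperboloid model of the quadratic form $-2x_0x_n+x_1^2+\dots+x_{n-1}^2$. Let $\Ga$ be the group of its integral automorphisms preserving the sheet where $x_0>0$. It is a nonuniform lattice, and the rational isotropic lines are its parabolic fixed points. Hence the line $L:u\mapsto\frac1{\sqrt2}(e^ue_0+e^{-u}e_n)$, where $(e_i)$ is the canonical basis, projects to a divergent geodesic $D$.

For $\ga\in\Ga$, write $\ga e_0=(a_0,a',a_n)$ and $\ga e_n=(b_0,b',b_n)$, where $a_0,a_n,b_0,b_n\in\NN$. We have
\[
2\cosh d(L(u),\ga L(u'))=a_ne^{u+u'}+b_0e^{-u-u'}+b_ne^{u-u'}+a_0e^{u'-u}\,.
\]
Hence $\cosh\ell_\ga=\sqrt{m_1}+\sqrt{m_2}$, where $m_1=a_0b_n$ and $m_2=a_nb_0$ are integers. Since $\ga$ preserves the form, we have $|a'|^2=2a_0a_n$, $|b'|^2=2b_0b_n$ and $a'\cdot b'=m_1+m_2-1$. The Cauchy-Schwarz inequality gives $(\sqrt{m_1}-\sqrt{m_2})^2\le1$. Therefore
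\[
\cosh^2\ell_\ga=2(m_1+m_2)-(\sqrt{m_1}-\sqrt{m_2})^2\in[\,2(m_1+m_2)-1,\;2(m_1+m_2)\,]\,.
\]
Thus $\N_{D,D}$ is constant on each interval defined by $2j<\cosh^2s<2j+1$ with $j\in\NN$. Such an interval has length comparable to $e^{-2s}$.

Assume for a contradiction that $\N_{D,D}(s)-\mathscr M(s)=\smallo(s^2e^{(n-3)s})$. By Theorem \ref{theo:main}, we have $\mathscr M(s)\sim c_2s^2e^{(n-1)s}$. As $\mathscr M$ is an exponential polynomial, this implies that $\mathscr M'(s)\sim(n-1)c_2s^2e^{(n-1)s}$. On the above intervals, $\mathscr M$ hence varies by at least a positive constant times $s^2e^{(n-3)s}$, a contradiction.
\cqfd

\section{Shifted divisor sums in imaginary quadratic fields}\label{sec:arith}

We use two known results. The first one is that every congruence subgroup of $\SL_2(\OK)$ has first nonzero eigenvalue at least $\frac34$, that is, $z_j\le\frac32$, see \cite[\S7.6]{EGM98}.

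The second one is a special case of the equidistribution of common perpendiculars \cite{PP17} (see also \cite[\S11.1]{BPP19}), which needs no finiteness of the skinning measures for test functions with compact support. Let $\wM=\HH^3_\RR$, and let $x_\ga\in L^-$ and $y_\ga\in\ga L^+$ be the endpoints of the common perpendicular. There exists $c>0$ such that, for every $\varphi\in C_c(L^-\times L^+)$, with the arclength measures,
\begin{equation}\label{eq:equid}
\lim_{s\to+\infty}e^{-2s}\sum_{0<\ell_\ga\le s}\varphi(x_\ga,\ga^{-1}y_\ga)=c\int_{L^-\times L^+}\varphi\,.
\end{equation}

\noindent{\bf Proof of Theorem \ref{theo:arith}. } The implied constants may depend on $K$ and $k$. The sum $\Sigma(X)$ to be estimated is the number of triples $(x,\aaa,\ccc)$ with $x\ne0,-k$, $|x|^2\le X$, $\aaa\mid x+k$, $\ccc\mid x$ and $[\aaa],[\ccc]\in\C$.

\step1 We prove that there exists a polynomial $\mathscr P$ of degree at most $2$ such that
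\begin{equation}\label{eq:exist}
\Sigma(X)=X\mathscr P(\ln X)+\bigO(X^{\frac34}\ln^2X)\,.
\end{equation}
Let $\mmm$ and $\nnn$ range over ideals representing the classes in $\C$. We write $\aaa=a\mmm$, $x+k=ad$, $\ccc=c\nnn$ and $x=bc$. Each triple then corresponds to $|\OK^\times|^2$ matrices $g=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)$ with
\[
\det g=k,\qquad abcd\ne0,\qquad(a,b,c,d)\in\mmm^{-1}\times\nnn\times\nnn^{-1}\times\mmm\,.
\]
The last condition defines a $\ZZ$-lattice in the space of matrices over $K$. It is invariant under left multiplication by a principal congruence subgroup $\Ga$ not containing $-\id$. Its elements with determinant $k$ form finitely many free orbits $\Ga g_0$. Indeed, after clearing denominators, their row modules have a fixed index in $\OK^2$, and two matrices with the same row module and determinant differ by an element of $\SL_2(\OK)$.

Let $L$ be the vertical axis $u\mapsto(0,e^u)$ of the upper halfspace $\HH^3_\RR$. We have
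\[
2|k|\cosh\operatorname{dist}(L(u),gL(u'))=|a|^2e^{u'-u}+|d|^2e^{u-u'}+|b|^2e^{-u-u'}+|c|^2e^{u+u'}\,.
\]
The lines $L$ and $gL$ have no common endpoint if and only if $abcd\ne0$. Their distance $\ell$ and the parameters $u,u'$ of their closest points are then given by
\begin{equation}\label{eq:feet}
\cosh\ell=\frac{|x|+|x+k|}{|k|},\qquad u'-u=\ln\Big|\frac da\Big|,\qquad u'+u=\ln\Big|\frac bc\Big|\,.
\end{equation}
In particular, $e^\ell=4|x|/|k|+\bigO(1)$. The lines $L^-=L$ and $L^+=g_0L$ have their endpoints in $K\cup\{\infty\}$, hence project to divergent geodesics. We apply Theorem \ref{theo:main} to each orbit, with $\delta=2$, $\kappa=\frac12$ and $s=\ln(4\sqrt X/|k|)\pm\bigO(X^{-1/2})$. Since $z_j\le\frac32$, this gives Equation \eqref{eq:exist}.

\medskip
In order to identify $\mathscr P$, it is now enough to evaluate $\Sigma(X)$ up to $\smallo(X)$.

\step2 We apply the hyperbola method. Let $\varkappa=2\pi/\sqrt{|D_K|}$. A coset of an ideal $\mathfrak l$ contains
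\begin{equation}\label{eq:gauss}
\varkappa\,Y/\Nr\mathfrak l+\bigO\big(1+\sqrt{Y/\Nr\mathfrak l}\,\big)
\end{equation}
elements $x$ with $|x|^2\le Y$, uniformly in $\mathfrak l$ and in the coset.

For $i,j\in\NN$, let $\Sigma_{ij}(X)$ be the number of triples such that
\begin{equation}\label{eq:boxes}
i\le\ln\frac{|x|}{\Nr\aaa}<i+1,\qquad j\le\ln\frac{|x|}{\Nr\ccc}<j+1\,.
\end{equation}
By Equation \eqref{eq:gauss} and the divisor bound, there are $\bigO(X^{3/4+\epsilon})$ triples with $\big|\Nr\aaa-|x|\big|\le|k|$ or $\Nr\ccc=|x|$. The involutions $\aaa\mapsto(x+k)\aaa^{-1}$ and $\ccc\mapsto x\ccc^{-1}$ hence give
\[
\Sigma(X)=4\sum_{i,j\in\NN}\Sigma_{ij}(X)+\smallo(X)\,.
\]

Given $\aaa$ and $\ccc$, with greatest common divisor $\gggg$, the conditions $\aaa\mid x+k$ and $\ccc\mid x$ define a coset of $\aaa\ccc\gggg^{-1}$ if $\gggg\mid k$, and the empty set otherwise. The sum $\sum_{\qqq\mid\gggg}c_\qqq(k)$ is equal to $\Nr\gggg$ in the first case and to $0$ in the second one. Summing the main terms of Equation \eqref{eq:gauss} over $(\aaa,\ccc)$ therefore gives
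\[
M_{ij}(X)=\varkappa\int_0^X\sum_\qqq\frac{c_\qqq(k)}{(\Nr\qqq)^2}\;
\Xi_{\qqq,i}\Big(\frac{\sqrt Y}{\Nr\qqq}\Big)\,\Xi_{\qqq,j}\Big(\frac{\sqrt Y}{\Nr\qqq}\Big)\,dY\,,
\]
where $\Xi_{\qqq,i}(y)$ is the sum of $1/\Nr\aaa$ over the ideals $\aaa$ with $[\aaa\qqq]\in\C$ and $ye^{-i-1}<\Nr\aaa\le ye^{-i}$. Summing the error terms gives, uniformly in $i$ and $j$,
\begin{equation}\label{eq:ij}
\Sigma_{ij}(X)-M_{ij}(X)\ll\sum_{\Nr\aaa\le\sqrt Xe^{-i}}\;\;\sum_{\Nr\ccc\le\sqrt Xe^{-j}}\sqrt{\frac X{\Nr\aaa\,\Nr\ccc}}\ll X\,e^{-\frac{i+j}2}\,.
\end{equation}

\step3 We show that these errors add up to $\smallo(X)$. The numbers $c_\qqq(k)$ are bounded, and counting the ideals in each class gives, uniformly in $\qqq$ and $y>0$,
\begin{equation}\label{eq:harm}
\sum_{i\in\NN}\Xi_{\qqq,i}(y)=r_\C\,(\ln y+\ga_\qqq)+\bigO(y^{-\frac14})\,.
\end{equation}
In particular, $\Xi_{\qqq,i}(y)$ is bounded and tends to $r_\C$ as $y\to+\infty$. Hence $M_{ij}(X)/X$ has a limit as $X\to+\infty$, which does not depend on $(i,j)$.

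By Equation \eqref{eq:feet}, we have
\[
\ln\frac{|x|}{\Nr\aaa}=u'-u-\ln\Nr\mmm+\bigO\Big(\frac1{|x|}\Big),\qquad\ln\frac{|x|}{\Nr\ccc}=u'+u-\ln\Nr\nnn\,.
\]
Up to a vanishing error, the conditions \eqref{eq:boxes} thus say that $(u,u')$ lies in a square whose area does not depend on $(i,j)$. By Equation \eqref{eq:equid} applied to each orbit $\Ga g_0$, the ratio $\Sigma_{ij}(X)/X$ also has a limit which does not depend on $(i,j)$.

Letting $i$ tend to $+\infty$ in Equation \eqref{eq:ij}, these two limits are equal. By Equation \eqref{eq:ij} and dominated convergence, we get $\Sigma(X)=4\sum_{i,j}M_{ij}(X)+\smallo(X)$. Equation \eqref{eq:harm} then gives
\[
\Sigma(X)=\varkappa\,r_\C^2\sum_\qqq\frac{c_\qqq(k)}{(\Nr\qqq)^2}\int_0^X\Big(\ln\frac Y{(\Nr\qqq)^2}+2\ga_\qqq\Big)^2dY+\smallo(X)\,.
\]
Since $\int_0^X(\ln Y+B)^2dY=X((\ln X+B-1)^2+1)$ for every $B\in\RR$, this identifies the polynomial $\mathscr P$ in Equation \eqref{eq:exist} and proves Theorem \ref{theo:arith}.
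\cqfd

\begin{rema}\label{rem:gauss}
Let $K=\QQ(i)$, $k=1$ and $X=N^2$. Then $r_\C=\frac\pi4$, $c_\qqq(1)=\mu(\qqq)$, and $\ga_\qqq$ is the Euler-Kronecker constant $\ga_K\simeq0.8228$. The sum in Theorem \ref{theo:arith} is
\[
\frac{\pi^3}{4\,\zeta_K(2)}\,N^2\ln^2N+A_1N^2\ln N+A_0N^2+\bigO(N^{\frac32}\ln^2N)\,,
\]
where $A_0$ is a constant and
\[
A_1=\frac{\pi^3}{4\,\zeta_K(2)}\Big(2\ga_K-1-2\,\frac{\zeta'_K(2)}{\zeta_K(2)}\Big)\simeq8.27\,.
\]
The value suggested by the numerical experiments of \cite[Rem.~5 (3)]{PP26}, which do not take the term $A_0N^2$ into account, is $A_1\approx8.4$.
\end{rema}

\end{document}
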